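# Revenue Maximization with Ex-Post Budgets: Matroid Bidders and the 1 − 1/e Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers $m$ items to $n$ independent bidders with private budgets. No bidder may ever pay more than her budget, or more than her value for what she receives. Daskalakis, Devanur and Weinberg gave a 3-approximation to the optimal Bayesian revenue for additive bidders and asked about gross substitutes. We treat weighted matroid rank valuations over public matroids, with private weights and budgets that may be arbitrarily correlated. We give a polynomial-time mechanism that earns a $1-1/e+\delta$ fraction of the optimal revenue, for an absolute constant $\delta>0$, up to an arbitrarily small additive error in revenue and incentives.

The mechanism rests on a rounding theorem. Feige and Vondrák showed, by two separate arguments, that the configuration LP can be rounded to better than $1-1/e$ for submodular bidders and for additive bidders with knapsack constraints. We prove a common generalization: the barrier can be broken when every bidder has an arbitrary monotone submodular valuation *and* her own knapsack constraint. The constant $\delta$ is extremely small, and the contribution is that it is positive.

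## 1. Introduction

A valuation records what a bidder would agree to pay, and a budget records what she is able to pay. In advertising and spectrum auctions both matter and both are private. Bidders in these markets also regard many items as substitutes: an advertiser may want only a few impressions of each kind, and a carrier only one license per region.

Daskalakis, Devanur and Weinberg [DDW15] gave the first constant approximation to optimal revenue when budgets and individual rationality must both hold on every run of the auction. Their bidders are additive, and they name gross substitutes as the next class to study. That class is too large as a whole. Even for one buyer without a budget, revenue cannot be approximated within $m^{1-\epsilon}$, unless $\mathrm{NP}\subseteq\mathrm{RP}$, if her valuation is a weighted matroid rank function whose matroid is private [CW20]. We therefore take the matroids to be public and everything else to be private.

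*Our main result is a polynomial-time auction for weighted matroid rank bidders that*

- *is $\epsilon$-Bayesian incentive compatible,*
- *is individually rational and respects private budgets ex post, and*
- *earns at least $(1-1/e+\delta)\,\mathrm{OPT}-\epsilon$, for an absolute constant $\delta>0$.*

The approximation ratio is thus below $e/(e-1)\approx1.582$.

Known tools give $1-1/e$ once the problem is suitably reformulated (Section 2.3). That is the limit of generic rounding, since it is tight for fractionally subadditive (XOS) valuations [DNS10, F09]. To pass it we prove a statement that does not involve incentives: *for monotone submodular bidders with individual knapsack constraints, the configuration LP can be rounded to $1-1/e+\delta$* (Theorem 10). This statement covers every gross substitutes valuation.

### 1.1 Overview of Techniques

The reduction of Cai, Daskalakis and Weinberg [CDW13] leaves us with a virtual welfare problem whose objective has terms of both signs. We absorb the negative terms by offering each item in several versions, which yields a submodular objective under a knapsack constraint.

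Given a fractional solution, the standard rounding lets every bidder draw a bundle independently. If this does not already beat $1-1/e$, then each item is worth about the same to all who request it, and each requests it with tiny probability. We then run two algorithms.

In **Best Response**, a few bidders draw a second bundle and use it to exploit the items that nobody else requested. Suppose this gains almost nothing. A covariance calculation then shows that large items carry almost no value. It also follows that, when a bidder has spare capacity, her two bundles are nearly interchangeable on the unrequested items.

In **Crossover**, we use this interchangeability. The bidders form two groups, and each bidder splices her two bundles along the set of items requested by the other group. Neither group can gain by doing this alone. When both do, their requests become negatively correlated and more items are sold.

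The knapsack causes two difficulties. A spliced bundle may not fit, so we draw the second bundle to match the size of the first. Interchangeability is also known only in proportion to spare capacity, so a bidder splices with probability proportional to it. Lemma 8 shows that two bidders who collide on an item both have spare capacity with constant probability.

### 1.2 Related Work

The closest work is that of Feige and Vondrák. They beat $1-1/e$ for submodular welfare with demand queries [FV06, FV10] and, by a different proof, for the Generalized Assignment Problem [FV06]. The first result has recently been improved [X26]. Neither result covers the combination, because a knapsack constraint destroys submodularity. We borrow from them the idea of drawing two bundles per bidder and recombining them along the other bidders' sets, which is their "butterfly" rounding. Treating large and small items separately is also standard. To our knowledge, the best previous guarantee for the combined problem was the generic $1-1/e$ [DS06, F09, FGMS11], even when each valuation is a weighted matroid rank function.

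On the mechanism design side, budgets are much easier to handle under interim individual rationality [CDW12] or with divisible items [BGM13]. Alaei [A11] considers matroid valuations with public budgets. The algorithm of [DDW15] is built on Shmoys–Tardos rounding [ST93] and is specific to additive bidders. Our problem is NP-hard to approximate within $16/15$ even for additive bidders and a point-mass prior [CG10].

### 1.3 Conclusions and Future Work

Ex-post budgets are compatible with substitutes, and $1-1/e$ is not the right ratio for either the auction or the allocation problem behind it. We do not determine the right ratio. Our proof gives only $\delta=10^{-751}$ for the rounding, with no attempt at optimization, and it does not improve the known constants in the two special cases of Feige and Vondrák. A substantial constant is the main question left open.

## 2. Preliminaries

**Bidders.** Bidder $i$ has a public matroid $\mathcal M_i$ on the items, given by an independence oracle. Her private type consists of weights $v_{ij}\ge0$ and a budget $b_i\ge0$. Her value $v_i(S)$ is the largest weight of an independent subset of $S$. Types are independent across bidders, and each bidder's distribution is listed explicitly.

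**Mechanisms.** A mechanism maps reported types to random disjoint sets $S_i$ and payments $q_i$. It is *admissible* if $0\le q_i\le\min\{b_i,v_i(S_i)\}$ for every report profile and every outcome of its coins. It is *$\epsilon$-BIC* if no type gains more than $\epsilon$ in expectation by misreporting when the others are truthful. OPT is the largest expected revenue of an admissible $0$-BIC mechanism.

One may allow all misreports, or only those that do not overstate the budget. The reduction below is the same in both cases [DDW15], and so are our results.

**Observation 1.** *We may assume that every allocated set $S_i$ is independent in $\mathcal M_i$.*

Indeed, replace $S_i$ by its heaviest independent subset under the reported weights. A truthful bidder's value is unchanged, and a misreporting bidder's value cannot increase. On such allocations, all valuations are additive.

### 2.1 Reduction from Mechanism to Algorithm Design

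**Virtual Welfare Maximization (VWM):**
INPUT: A type for each bidder, multipliers $\lambda_i\ge0$, and virtual values $\varphi_{ij}\in\mathbb R$.
OUTPUT: Disjoint sets $S_i$, each independent in $\mathcal M_i$.
GOAL: Maximize $\sum_i\Phi_i(S_i)$, where $\Phi_i(S)=\lambda_i\min\{b_i,\sum_{j\in S}v_{ij}\}+\sum_{j\in S}\varphi_{ij}$.

The next theorem is the reduction of [CDW13], which allows arbitrary feasibility constraints, applied to the objective defined in [DDW15, Section 2].

**Theorem 2 ([CDW13, DDW15]).** *Suppose that a polynomial-time algorithm achieves an $\alpha$ fraction of the optimum of VWM. Then, on inputs of length $\ell$ and for any $\epsilon>0$, one can compute in time $\mathrm{poly}(\ell,1/\epsilon)$ an admissible $\epsilon$-BIC mechanism with revenue at least $\alpha\,\mathrm{OPT}-\epsilon$. The failure probability is $\exp(-\mathrm{poly}(\ell,1/\epsilon))$.*

### 2.2 Submodular Generalized Assignment

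**Submodular Generalized Assignment (SGA):**
INPUT: For each bidder $i$, a finite set $E_i$ of *elements* and a monotone submodular function $f_i$ on $E_i$ with $f_i(\emptyset)=0$, given by a value oracle. Each element $a$ uses one item $j(a)$ and has a size $s(a)\in[0,1]$.
OUTPUT: Bundles $S_i\subseteq E_i$ of total size at most 1, with no item used by two bidders.
GOAL: Maximize $\sum_i f_i(S_i)$.

We write $j\in S$ when some element of $S$ uses item $j$. For a set $P$ of items, $S\cap P$ and $S\setminus P$ are the elements of $S$ whose items lie in $P$ and outside $P$, respectively. The configuration LP is as follows.

**Variables:** For each bidder, a distribution $\mu_i$ over bundles that have size at most 1 and use each item at most once.
**Constraints:** $\sum_i\Pr_{S\sim\mu_i}[j\in S]\le1$ for every item $j$.
**Maximizing:** $L=\sum_i\mathbb E_{S\sim\mu_i}f_i(S)$.

Fix an order on each $E_i$. The *marginal* of $a$ in $S$ is the increase in $f_i$ when $a$ is added to the elements of $S$ that precede it. Marginals sum to $f_i(S)$, and they can only grow when other elements are deleted. Hence $f_i(I)$ is at least the sum of the marginals in $S$ of the elements of $I$, for every $I\subseteq S$. In particular, if each element of $S$ survives with probability at least $q$, the survivors have expected value at least $qf_i(S)$.

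### 2.3 Instantiations

**Lemma 3.** *For any constant $\zeta>0$ and any VWM instance, one can compute in polynomial time an SGA instance and an LP solution whose value is at least $(1-\zeta)^3$ times the VWM optimum. Any SGA solution converts efficiently into a VWM solution of at least the same value.*

*Proof.* Note that

$$\Phi_i(S)=\max\Big\{\sum_{j\in S}(\lambda_iz_j+\varphi_{ij}) : 0\le z_j\le v_{ij},\ \sum_{j\in S} z_j\le b_i\Big\}.$$

Let $V$ be the largest value $\Phi_i(\{j\})$ of an independent singleton. If $V\le0$, the empty allocation is optimal. Otherwise put $\gamma=\zeta V/m$.

For each independent singleton $\{j\}$ and each positive multiple $c\le\Phi_i(\{j\})$ of $\gamma$, give bidder $i$ an element that uses $j$ and has weight $c$. Its size is $z/b_i$, where $z\ge0$ is least with $\lambda_iz+\varphi_{ij}\ge c$. (The size is $0$ if $z=0$.) Make the elements of one item parallel in $\mathcal M_i$, and let $f_i$ be the weighted rank function of the resulting matroid.

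Given a bundle of size at most 1, the items of its heaviest independent subset have $\Phi_i$-value at least its $f_i$-value. Conversely, take an optimal VWM solution, round each term $\lambda_iz_j+\varphi_{ij}$ down to a multiple of $\gamma$, and drop the nonpositive terms. This gives independent bundles of size at most 1 and loses at most $\zeta V$, a $\zeta$ fraction of the optimum.

It remains to solve the LP over independent bundles. Its dual minimizes $\sum_j q_j+\sum_i u_i$ subject to $u_i\ge f_i(I)-\sum_{a\in I}q_{j(a)}$. Separating these constraints means finding a maximum-weight independent set under one budget, which has a polynomial-time approximation scheme [GZ10, DKS23]. If the scheme finds no violated constraint, then $(q,u/(1-\zeta))$ is feasible. As in [FGMS11], the ellipsoid method therefore returns a primal solution of polynomial support within a factor $(1-\zeta)^2$ of optimal. ∎

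## 3. Main Results

### 3.1 Computational Results

We now round an LP solution of value $L$ for an arbitrary SGA instance. We use the constants

$$p=10^{-7},\qquad K=10^{23},\qquad\theta=1/K,\qquad g=10^{-120},\qquad\xi=10^{-250}.$$

#### Making the instance uniform

**Lemma 4.** *In polynomial time we can do one of two things. Either we produce a random solution of expected value at least $(1-1/e+\xi^3/9)L$, or we delete some items and elements, assign a weight $w_j>0$ to each remaining item, and split the bidders into groups $A$ and $B$. In the second case, with $x_{ij}=\Pr_{\mu_i}[j\in S]$ and $W=\sum_jw_j$:*

1. *$W\ge(1-2\cdot10^4\xi)L$;*
2. *in every bundle of the support, each element $a$ has marginal at least $w_{j(a)}$;*
3. *$x_{ij}\le\xi$ and $1-\xi\le\sum_ix_{ij}\le1$;*
4. *both $\sum_{i\in A}x_{ij}$ and $\sum_{i\in B}x_{ij}$ lie in $[0.49,0.51]$.*

*Proof.* For $t>0$, let $x_i(j,t)$ be the probability that $i$'s bundle uses $j$ with marginal at least $t$. Put $X=\sum_ix_i\le1$ and $Q=\sum_ix_i^2$. Let $\int$ denote summation over $j$ and integration over $t$, so that $\int X=L$.

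Draw the bundles independently and give each item to a requester with the highest marginal. The expected value is at least $\int(1-\prod_i(1-x_i))$. We have $\prod_i(1-x_i)\le e^{-X-Q/2}\le e^{-X}-Q/9$ and $1-e^{-X}\ge(1-1/e)X+X(1-X)/9$. So the expected value is at least $(1-1/e)L+D/9$, where

$$D=\int\big(X(1-X)+Q\big).$$

If $D\ge\xi^3L$, we are done. Otherwise, let $w_j$ be the largest $t$ with $X(j,t)\ge1-\xi$, deleting $j$ if there is none. For $t>w_j$ we have $X\le X(1-X)/\xi$, so $\sum_jw_j\ge L-D/\xi$. From each bundle, delete the elements whose marginal is below the weight of their item. Then $x_{ij}=x_i(j,w_j)$.

Next delete the items with some $x_{ij}>\xi$. These have $Q\ge\xi^2$ for all $t\le w_j$, so their total weight is at most $D/\xi^2$.

Finally, choose signs $\sigma_i=\pm1$ greedily so that

$$\sum_jw_j\Big(\sum_i\sigma_ix_{ij}\Big)^2\le\sum_jw_j\sum_ix_{ij}^2\le\xi\sum_jw_j.$$

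The signs define $A$ and $B$. Delete the items with $|\sum_i\sigma_ix_{ij}|>0.01$, which carry at most a $10^4\xi$ fraction of the weight. ∎

From now on we assume properties 1–4. Write $w(S)=\sum_{a\in S}w_{j(a)}$. By property 2, $f_i(I)\ge w(I)$ for every subset $I$ of a bundle in the support. Independent rounding sells items of expected weight

$$W_0=\sum_jw_j\Big(1-\prod_i(1-x_{ij})\Big)\ge(1-1/e-\xi)W,$$

and our goal is to improve on $W_0$. We will use the bound $\prod_i(1-x_{ij})\ge1/4$, which follows from $1-x\ge4^{-x}$ on $[0,1/2]$.

Call an element *large* if its size exceeds $\theta$, and *small* otherwise. Let $\mathrm{Lg}(S)$ be the set of large elements of $S$, so $|\mathrm{Lg}(S)|\le1/\theta$. Given a set $P$ of items, let $S^\circ$ be the set of small elements of $S\setminus P$. For two bundles of bidder $i$, define

$$\mathrm{room}(S,P)=1-s(S^\circ),\qquad\mathrm{def}(S,T,P)=f_i(S^\circ\cup T^\circ)-w(S^\circ)\ge0.$$

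In both algorithms below, each bidder first draws $S_i\sim\mu_i$ independently. We write $P_i$ for the set of items used by the bundles $S_k$ of the group that does not contain $i$.

#### The first algorithm: Best Response

Each bidder also draws an independent $T_i\sim\mu_i$. Let $U_i$ be the set of items used by no $S_k$ with $k\ne i$. Bidder $i$ considers three bundles: $S_i\cap U_i$, $T_i\cap U_i$, and the following *top-up*.

Take $P=P_i$ and $R=\mathrm{room}(S_i,P)$. Order $S_i^\circ\cup T_i^\circ$ with $S_i^\circ$ first, in its usual order, and let $m_a$ be the resulting marginals. Add elements of $T_i^\circ\setminus S_i^\circ$ in decreasing order of $m_a/s(a)$ until the next would bring their total size above $R$. Call the resulting set $T^*$. Since these elements are small and have total size at most 1,

$$m(T^*)\ge(R-\theta)^+\,m(T_i^\circ\setminus S_i^\circ).\tag{1}$$

The top-up is $(S_i^\circ\cup T^*)\cap U_i$.

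All three bundles have size at most 1. Let $C_i$ be the one with the highest $f_i$-value, and define

$$G=\sum_i\mathbb E\big[f_i(C_i)-w(S_i\cap U_i)\big]\ge0.$$

The algorithm makes each bidder *active* independently with probability $\eta=g/6$. An item used by the bundle $S_k$ of some inactive bidder goes to one such bidder. An active bidder $i$ receives $C_i$, minus the items used by $T_k$ for any other active $k$. No item is allocated twice.

**Lemma 5.** *If $G\ge gW$, then Best Response has expected value at least $W_0+g^2W/24$.*

*Proof.* Let $W_1=\sum_i\mathbb E\,w(S_i\cap U_i)\le W$. The inactive bidders miss a requested item only if its sole requester is active, or if two of its requesters are. So they obtain at least $W_0-\eta W_1-\eta^2W/2$.

Given $C_i$, each of its elements survives with probability at least $1-\eta$. So the active bidders obtain at least $\eta(1-\eta)(W_1+G)$. The total is at least $W_0+\eta G/2-3\eta^2W/2\ge W_0+g^2W/24$. ∎

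When $G$ is small, the instance has a great deal of structure. Put $u_i=\mathbb E\,w(S_i)$, so that $\sum_iu_i\le W$, and let

$$H=\sum_i\mathbb E\,w(\mathrm{Lg}(S_i)),\qquad O=\sum_i\mathbb E\big[w(S_i)\mathbf 1\{w(S_i)>8u_i\}\big].$$

**Lemma 6.** *With $S_i$ and $T_i$ independent:*

1. *$O\le8G$;*
2. *$\theta H^2\le16W(2G+3\xi W)$;*
3. *$\sum_i\mathbb E\big[(\mathrm{room}(S_i,P_i)-\theta)^+\,\mathrm{def}(S_i,T_i,P_i)\big]\le4(G+H)$.*

*Proof.* Put $\Gamma_i=w(S_i\cap U_i)-w(T_i\cap U_i)$. The first two candidates for $C_i$ give $G\ge\sum_i\mathbb E(-\Gamma_i)^+$, and by symmetry this equals $\frac12\sum_i\mathbb E|\Gamma_i|$.

*Part 1.* Each item lies in $U_i$ with probability at least $1/4$. Restricting to the event $w(T_i)>8u_i$ gives

$$G\ge O/4-\sum_iu_i\Pr[w(T_i)>8u_i]\ge O/8.$$

*Part 2.* Let $h_{kj}=\Pr[j\in\mathrm{Lg}(S_k)]$ and $h_j=\sum_kh_{kj}\le1$, so that $H=\sum_jw_jh_j$. Fix $i$, the bundles $S_i$ and $T_i$, and an item $j\in\mathrm{Lg}(S_i)$. Let $I$ indicate that $j\notin\mathrm{Lg}(S_k)$ for all $k\neq i$. Since $|I-\mathbb EI|\le1$, we have $\mathbb E|\Gamma_i|\ge\mathrm{Cov}(I,\Gamma_i)$, where the randomness is over the other bidders.

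For an item $l$, put $t_{kl}=\Pr[j\in\mathrm{Lg}(S_k),\,l\in S_k]$. By independence and telescoping,

$$\mathrm{Cov}(I,\mathbf 1\{l\in U_i\})=\prod_{k\ne i}(1-h_{kj}-x_{kl}+t_{kl})-\prod_{k\ne i}(1-h_{kj})(1-x_{kl})=\sum_{k\ne i}\pi_{kl}(t_{kl}-h_{kj}x_{kl}),$$

for some $\pi_{kl}\in[0,1]$. For $l=j$ we have $t_{kj}=h_{kj}$ and $\pi_{kj}\ge\prod_{k'}(1-x_{k'j})^2\ge1/16$. Therefore

$$\mathrm{Cov}(I,w(S_i\cap U_i))\ge\frac{w_j}{16}\sum_{k\ne i}h_{kj}-\xi\,w(S_i).$$

Averaging over $T_i$ and using $x_{il}\le\xi$,

$$\mathbb E_{T_i}\mathrm{Cov}(I,w(T_i\cap U_i))\le\xi\sum_k\mathbb E\big[\mathbf 1\{j\in\mathrm{Lg}(S_k)\}\,w(S_k)\big].$$

Now add these bounds over $j\in\mathrm{Lg}(S_i)$, each with weight $\theta$. The weights total at most 1. Average over $S_i$ and sum over $i$. Each of the two error terms contributes at most $\xi W$; for the second, use $h_j\le1$ and $\theta|\mathrm{Lg}(S_k)|\le1$. By Cauchy–Schwarz,

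$$2G\ge\frac\theta{16}\sum_jw_j\Big(h_j^2-\sum_ih_{ij}^2\Big)-2\xi W\ge\frac{\theta H^2}{16W}-3\xi W.$$

*Part 3.* Condition on $S_i$, $T_i$ and $P_i$. An item outside $P_i$ lies in $U_i$ unless another member of $i$'s own group requests it, so it lies in $U_i$ with probability at least $1/4$. The top-up has value at least the sum of its marginals $m_a$, and $m_a\ge w_{j(a)}$ on $S_i^\circ$. Hence, by (1), its expected value exceeds $\mathbb E\,w(S_i^\circ\cap U_i)$ by at least

$$\tfrac14\big(m(S_i^\circ)-w(S_i^\circ)+m(T^*)\big)\ge\tfrac14(R-\theta)^+\,\mathrm{def}(S_i,T_i,P_i).$$

Finally, $w(S_i\cap U_i)\le w(S_i^\circ\cap U_i)+w(\mathrm{Lg}(S_i))$. Take expectations and sum over $i$. ∎

#### The second algorithm: Crossover

1. Every bidder draws $S_i\sim\mu_i$. This determines the sets $P_i$.
2. Bidder $i$ lays out $\mu_i$ along $[0,1]$ in increasing order of $\mathrm{room}(\cdot,P_i)$ and cuts $[0,1]$ into $K$ equal *classes*. She places $S_i$ at a uniform point of its interval. She takes $T_i$ to be the bundle at a fresh uniform point of the same class.
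3. Let $\rho_i=(r-\theta)^+$, where $r$ is the least room in her class. She *switches* with probability $p\rho_i$, and requests the bundle $X_i$ given in the table below.
4. Each requested item goes to one of its requesters. A bidder who switched discards her large elements. She then discards elements in increasing order of $w_{j(a)}/s(a)$ until her bundle has size at most 1.

| | no switch | switch |
|---|---|---|
| $i\in A$ | $S_i$ | $(S_i\setminus P_i)\cup(T_i\cap P_i)$ |
| $i\in B$ | $T_i$ | $(T_i\setminus P_i)\cup(S_i\cap P_i)$ |

Given $P_i$, both $S_i$ and $T_i$ have law $\mu_i$. They are independent and identically distributed given the class, and their joint law is at most $K$ times $\mu_i\times\mu_i$.

Let $\Delta_i$ be the difference between the largest and smallest room in bidder $i$'s class. These differences sum to at most 1 over the $K$ classes, so $\mathbb E\Delta_i\le1/K$. Splitting on whether $w(S_i)>8u_i$ gives

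$$\sum_i\mathbb E[(\Delta_i+\theta)\,w(S_i)]\le\sigma W,\qquad\text{where }\sigma=8/K+\theta+O/W.\tag{2}$$

The same bound holds with $T_i$ in place of $S_i$.

We first show that splicing costs little.

**Lemma 7.** *The expected value of Crossover is at least*

$$\sum_jw_j\Pr[j\text{ is requested}]-4K(G+H)-2H-2\sigma W.$$

*Proof.* The items awarded in step 4 have total weight $\sum_jw_j\mathbf 1\{j\text{ is requested}\}$. A bidder who does not switch obtains at least the weight of her items.

Consider a bidder who switches and requests $(T\setminus P)\cup(S\cap P)$. The other case is symmetric. Discarding large elements costs at most $2H$ in expectation over all bidders.

The small elements of her request have size at most $s(T^\circ)+1-s(S^\circ)\le1+\Delta_i$. Trimming therefore removes size at most $\Delta_i+\theta$. It takes the least dense elements from a set of size more than 1, so it costs at most $(\Delta_i+\theta)(w(S)+w(T))$. By (2), the total expected cost is at most $2\sigma W$.

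What remains is $Y_1\cup Y_2$, where $Y_1\subseteq T^\circ$ and $Y_2\subseteq S\cap P$. By submodularity and monotonicity,

$$\begin{aligned}f_i(Y_1\cup Y_2)&\ge f_i(Y_1)+f_i(S^\circ\cup T^\circ\cup Y_2)-f_i(S^\circ\cup T^\circ)\\&\ge f_i(Y_1)+f_i(S^\circ\cup Y_2)-f_i(S^\circ\cup T^\circ)\\&\ge w(Y_1)+w(Y_2)-\mathrm{def}(S,T,P).\end{aligned}$$

She switches with probability at most $(\mathrm{room}(S,P)-\theta)^+$, and the law of $(S,T)$ is at most $K(\mu_i\times\mu_i)$. By Lemma 6(3), these last losses total at most $4K(G+H)$ in expectation. ∎

Next we show that splicing sells more items. Fix an item $j$. Put $z_i=\mathbf 1\{j\in S_i\}$ and $R_i=\mathrm{room}(S_i,P_i)$, and write $z_A$ and $z_B$ for the sums of $z_i$ over the two groups. When $z_A=1$, let $i^*$ be the bidder in $A$ with $z_{i^*}=1$, and define $k^*\in B$ likewise.

**Lemma 8.** $\mathbb E[R_{i^*}R_{k^*}\mathbf 1\{z_A=z_B=1\}]\ge5\cdot10^{-6}$.

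*Proof.* Let $\nu_B$ be the distribution over pairs $(k,S')$ with $k\in B$ and $j\in S'$ that is proportional to $\mu_k(S')$. Define $\nu_A$ similarly. Let $Q_k$ be the set of items used by the bundles of $B\setminus\{k\}$. For a bundle $S$ of a bidder in $A$, put

$$\gamma_B(S;k,S')=\mathbb E\big[\mathrm{room}(S,\,S'\cup Q_k)\,\mathbf 1\{j\notin Q_k\}\big],$$

where $S'$ stands for its set of items. Define $\gamma_A$ symmetrically. The two groups draw independently, so the expectation in the lemma is at least $0.49^2\,\mathbb E_{\nu_A\times\nu_B}[\gamma_A\gamma_B]$.

We claim that for every $S$ we have $\gamma_B\ge0.006$ with $\nu_B$-probability at least $0.8$. For an item $l$, let $n_l=\Pr_{\nu_B}[l\notin S']$. Put $t=\sum_as(a)\,n_{j(a)}$, where the sum is over the small elements of $S$.

Suppose $t<0.1$. By Markov's inequality, with probability at least $0.8$ the small elements of $S\setminus S'$ have size at most $1/2$. In that case $\gamma_B\ge\frac12\Pr[j\notin Q_k]\ge0.245$.

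Suppose instead that $t\ge0.1$. By properties 3 and 4 of Lemma 4, for every $k$ and every item $l$,

$$\sum_{k'\in B\setminus\{k\}}\Pr[l\in S_{k'},\,j\notin S_{k'}]\ge0.49\,n_l-0.021.$$

The bundles remain independent after conditioning on $j\notin Q_k$, an event of probability at least $0.49$. Using $1-e^{-r}\ge r/2$ on $[0,1]$, we get $\Pr[l\in Q_k,\,j\notin Q_k]\ge0.12\,n_l-0.006$. The room is at least the size of the small elements of $S\cap Q_k$. Hence $\gamma_B\ge0.12\,t-0.006\ge0.006$ for every $(k,S')$. This proves the claim.

The claim also holds for $\gamma_A$, so both quantities are at least $0.006$ with probability at least $0.6$. Finally, $0.49^2\cdot0.6\cdot0.006^2>5\cdot10^{-6}$. ∎

**Lemma 9.** *Let $\kappa_j=\mathbb E\sum_iz_i(R_i-\rho_i)$. Then*

$$\Pr[j\text{ is not requested}]\le\prod_i(1-x_{ij})-p^2\big(1.8\cdot10^{-6}-3\sqrt{\kappa_j}\big).$$

*Proof.* Let $\mathcal F_A$ consist of the bundles $S_i$ for $i\in A$, together with the uniform variables that place them in their intervals. Define $\mathcal F_B$ likewise. Put

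$$y_i=\Pr[j\in T_i\mid\mathcal F_A,\mathcal F_B]\le K\xi,$$

and write $y_A$ and $y_B$ for the group sums. Given $\mathcal F_A$, the triples $(z_k,y_k,\rho_k)$ for $k\in B$ are independent, with $\mathbb Ey_k=x_{kj}$ and $\mathbb E[\rho_ky_k]=\mathbb E[\rho_kz_k]$. The same holds with the groups exchanged. Put $\tau=\sqrt{K\xi}<10^{-113}$.

Given $\mathcal F_A$ and $\mathcal F_B$, the bidders act independently. The probabilities that nobody in $A$, and nobody in $B$, requests $j$ are respectively

$$\alpha=\prod_{i\in A}\big(1-z_i-\mathbf 1\{z_B\ge1\}\,p\rho_i(y_i-z_i)\big),\qquad\beta=\prod_{k\in B}\big(1-y_k-\mathbf 1\{z_A\ge1\}\,p\rho_k(z_k-y_k)\big).$$

We must bound $\mathbb E[\alpha\beta]$.

*Step 1: the baseline.* Let $\beta_0=\prod_{k\in B}(1-y_k)$ and $q_B=\prod_{k\in B}(1-x_{kj})\ge0.49$. Conditioning on $\mathcal F_B$ shows that $\mathbb E\alpha=\prod_{i\in A}(1-x_{ij})$. Given $\mathcal F_A$, the variable $\beta_0$ is a product of independent $[0,1]$-valued factors. It has mean $q_B$ and variance at most $\sum_k\mathbb Ey_k^2\le\tau^2$. Therefore

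$$\mathbb E[\alpha\beta]\le\prod_i(1-x_{ij})+\tau+\mathbb E[\alpha(\beta-\beta_0)].\tag{3}$$

*Step 2: expansion in $p$.* Define

$$\psi=\rho_{i^*}\mathbf 1\{z_A=1,\,z_B\ge1\},\qquad Z=\sum_{k\in B}\rho_kz_k,\qquad\hat Z=\sum_{k\in B}\rho_ky_k,\qquad M=z_B+y_B.$$

Both $\psi$ and $\alpha(\beta-\beta_0)$ vanish unless $z_A\ge1$ and $z_B\ge1$. On that event, the factor of $\alpha$ for bidder $i$ is $p\rho_i(1-y_i)$ if $z_i=1$ and $1-p\rho_iy_i$ if $z_i=0$. Since $y_i\le p$, this gives $|\alpha-p\psi|\le p^2(1+y_A)$. On the same event, telescoping $\beta-\beta_0$ gives

$$|\beta-\beta_0|\le pM,\qquad|\beta-\beta_0+p\beta_0(Z-\hat Z)|\le p^2M(M+1).$$

Consequently

$$\big|\alpha(\beta-\beta_0)+p^2\beta_0\psi(Z-\hat Z)\big|\le p^3M(2+y_A+M).$$

We have $\mathbb EM\le1.02$ and $\mathbb Ez_B^2\le0.771$, and both $\mathbb Ey_A^2$ and $\mathbb Ey_B^2$ are at most $0.27$. So $\|M\|_2\le1.4$, and the right side has expectation at most $5p^3$.

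Given $\mathcal F_A$, the variables $Z$ and $\hat Z$ have the same mean $\bar Z$, and $\hat Z$ has variance at most $\tau^2$. By Cauchy–Schwarz, replacing $\beta_0$ by $q_B$ and $\hat Z$ by $\bar Z$ changes $\mathbb E[\beta_0\psi(Z-\hat Z)]$ by at most $3\tau$. Thus

$$\mathbb E[\alpha(\beta-\beta_0)]\le-p^2q_B\,\mathbb E\,\mathrm{Cov}(\psi,Z\mid\mathcal F_A)+5p^3+3p^2\tau.\tag{4}$$

*Step 3: from $\rho$ to room.* Let $\psi'$ and $Z'$ be defined like $\psi$ and $Z$, with $R$ in place of $\rho$. Then $\mathbb E(\psi'-\psi)^2\le\kappa_j$, $Z'\ge Z$ and $\mathbb E(Z'-Z)\le\kappa_j\le1$. Also $\mathrm{Var}(Z\mid\mathcal F_A)\le1$ and $0\le\psi'\le1$. Hence

$$\mathbb E\,\mathrm{Cov}(\psi,Z\mid\mathcal F_A)\ge\mathbb E\,\mathrm{Cov}(\psi',Z'\mid\mathcal F_A)-3\sqrt{\kappa_j}.\tag{5}$$

*Step 4: the covariance is positive.* Let $\psi'_k$ be $\psi'$ with $S_k$ replaced by an independent copy $S''$. Then

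$$\mathrm{Cov}(\psi',Z'\mid\mathcal F_A)=\sum_{k\in B}\mathbb E[R_kz_k(\psi'-\psi'_k)\mid\mathcal F_A].$$

Only the case $z_A=1$, $z_k=1$ contributes. With $Q_k$ as in Lemma 8, and because room is monotone in its second argument,

$$\begin{aligned}\psi'&\ge\mathbf 1\{j\in Q_k\}\,\mathrm{room}(S_{i^*},Q_k)+\mathbf 1\{j\notin Q_k\}\,R_{i^*},\\\psi'_k&\le\mathbf 1\{j\in Q_k\}\,\mathrm{room}(S_{i^*},Q_k)+\mathbf 1\{j\in S''\}+s(S_{i^*}\cap S'').\end{aligned}$$

The last two terms each have expectation at most $\xi$ over $S''$. Summing over $k$ and applying Lemma 8,

$$\mathbb E\,\mathrm{Cov}(\psi',Z'\mid\mathcal F_A)\ge\mathbb E[R_{i^*}R_{k^*}\mathbf 1\{z_A=z_B=1\}]-2\xi\ge5\cdot10^{-6}-2\xi.$$

Substitute this into (5), (4) and (3). The lemma follows from $0.49\le q_B\le1$ and $5p=5\cdot10^{-7}$. ∎

#### Putting the pieces together

**Theorem 10.** *There is an absolute constant $\delta>0$ with the following property. Any explicitly given solution of value $L$ to the configuration LP of an SGA instance can be rounded, in randomized polynomial time with value queries, to a feasible solution of expected value at least $(1-1/e+\delta)L$.*

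*Proof.* Apply Lemma 4. If its first alternative holds, we are done with $\delta=10^{-751}$. Otherwise, run Best Response and Crossover and return the better solution.

If $G\ge gW$, Lemma 5 gives expected value at least $W_0+10^{-242}W$.

If $G<gW$, Lemma 6 gives $H\le10^{-47}W$ and $\sigma\le10^{-22}$. The losses in Lemma 7 then total at most $3\cdot10^{-22}W$. Since $0\le R_i-\rho_i\le\Delta_i+\theta$, inequality (2) gives $\sum_jw_j\kappa_j\le\sigma W$, and so $\sum_jw_j\sqrt{\kappa_j}\le\sqrt\sigma\,W$. By Lemma 9, the requested items have expected weight at least $W_0+1.7\cdot10^{-20}W$. So Crossover has expected value at least $W_0+10^{-20}W$.

In either case the expected value is at least

$$(1-1/e-\xi+10^{-242})(1-2\cdot10^4\xi)L\ge(1-1/e+10^{-243})L.\qquad∎$$

When the elements are the items themselves, demand queries separate the dual of the LP, so the LP can be solved exactly.

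**Corollary 11.** *Suppose each bidder has a monotone submodular valuation and her own knapsack constraint. Suppose also that she answers value queries and, at any item prices, can name a feasible bundle that maximizes value minus price. Then welfare can be approximated within $1-1/e+\delta$ in randomized polynomial time.*

Taking all sizes to be zero gives submodular welfare, and taking additive valuations gives the Generalized Assignment Problem. Theorem 10 thus contains both theorems of Feige and Vondrák, up to the value of the constant.

**Theorem 12.** *Let the bidders have weighted matroid rank valuations over public matroids, and private budgets. On inputs of length $\ell$ and for any $\epsilon>0$, one can compute in time $\mathrm{poly}(\ell,1/\epsilon)$, with failure probability $\exp(-\mathrm{poly}(\ell,1/\epsilon))$, a mechanism that is ex-post individually rational, respects budgets ex post, makes no positive transfers, is $\epsilon$-BIC, and has expected revenue at least $(1-1/e+\delta/2)\,\mathrm{OPT}-\epsilon$.*

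*Proof.* Lemma 3 with $\zeta=\delta/10$, followed by Theorem 10, gives a VWM solution whose expected value is at least a $1-1/e+3\delta/4$ fraction of the optimum. Its value always lies between zero and the optimum. So a single run achieves a $1-1/e+\delta/2$ fraction with probability at least $\delta/4$.

Repeat polynomially many times and keep the best solution. With enough repetitions, a union bound shows that one random string works for all inputs of the polynomially bounded length that the reduction uses, except with exponentially small probability. Fix that string and apply Observation 1 and Theorem 2. ∎

### 3.2 Structural Results

The mechanism has the form that the reduction of [CDW13] always produces. We record it for completeness.

**Phase One (from the prior).** Solve the linear program of [CDW13], using the algorithm of Section 3.1 as its oracle. The output is a distribution over maps that assign to every type a multiplier $\lambda_i\ge0$ and virtual values $\varphi_{ij}$.

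**Phase Two (on the reports).**

1. Sample a map and apply it to the reported types.
2. Allocate the items by running the algorithm of Section 3.1 on the resulting VWM instance.
3. Charge bidder $i$ the amount $\min\{b_i,v_i(S_i)\}$ if $\lambda_i>0$, and nothing otherwise.

The last step makes both ex-post guarantees immediate.
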